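# Gradings on cross products over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daza-García, Elduque and Tang classified the gradings by abelian groups on cross products over algebraically closed fields of characteristic not 2. We extend the classification to arbitrary ground fields. For the $(n-1)$-fold products, and for the ternary algebras that underlie the 3-fold products in dimension 8, we include characteristic 2. We also remove the hypothesis on the grading: every set grading on an $r$-fold cross product with $r\ge2$ comes from an abelian group. We determine the fine gradings and their Weyl groups, and we study the local–global principle over number fields.

## 1. Introduction

### 1.1. Definitions

Let $V$ be a finite-dimensional vector space over a field $F$, with a multilinear product $\pi:V^r\to V$.

A *set grading* is a direct sum decomposition of $V$ into nonzero *components*, such that the product of any $r$ components lies in a single component. For a group $G$, a *$G$-grading* is a decomposition $V=\bigoplus V_g$ with $\pi(V_{g_1},\dots,V_{g_r})\subseteq V_{g_1\cdots g_r}$. Its *support* is $\{g:V_g\ne0\}$.

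Two $G$-gradings are *isomorphic* if an automorphism maps each $V_g$ onto $V'_g$. Two gradings are *equivalent* if an automorphism maps components onto components. A grading is *fine* if it has no proper refinement. Its *Weyl group* is the group of permutations of its components induced by automorphisms.

For a quadratic form $q$, write $q(x,y)=q(x+y)-q(x)-q(y)$. Let $C$ be a Cayley algebra with norm $N$, and put $C_0=1^\perp$. We study the following products.

* **Star products.** Let $\dim V=n\ge3$, let $b$ be a nondegenerate symmetric bilinear form, and let $\Delta\ne0$ be an alternating $n$-form. Define $X$ by
$$b(X(v_1,\dots,v_{n-1}),v_n)=\Delta(v_1,\dots,v_n).$$
* **Ternary Cayley algebras.** For $\alpha\in F^\times$, let $T=T(C,\alpha)$ be the space $V=C$ with product $\{xyz\}=\alpha(x\bar y)z$ and quadratic form $q=\alpha N$.
* **The exceptional cross products**, for $\operatorname{char}F\ne2$. These are $x\times y=xy+\frac12N(x,y)1$ on $C_0$, and the following alternating product on $T$:
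$$X_T(x,y,z)=\{xyz\}-\tfrac12q(x,y)z-\tfrac12q(y,z)x+\tfrac12q(x,z)y.\tag{1}$$

In characteristic not 2, every $r$-fold cross product with $r\ge2$ is isomorphic to a star product with $b$ of determinant 1, to some $(C_0,\times)$, or to some $X_T$ ([BG], [DET, Theorem 2.1]). We allow $b$ to have any determinant. In characteristic 2 we study the first two families, and make no claim about solutions of the cross product axioms.

### 1.2. Previous results

* Daza-García, Elduque and Tang [DET] classified the abelian group gradings, the fine gradings and their Weyl groups on all cross products, for $F$ algebraically closed of characteristic not 2. They also treated the elementary case $r=1$ over any field of characteristic not 2.
* Aranda-Orna and Córdova-Martínez [AC] independently found the fine gradings and Weyl groups in the eight-dimensional case, again over algebraically closed fields of characteristic not 2.
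* Group gradings on Cayley algebras, and hence on $(C_0,\times)$, are classified over arbitrary fields by Elduque [E98] and Elduque–Kochetov [EK18].
* Set gradings need not be group gradings, even on simple Lie algebras [E21].

To my knowledge, the star products in general dimension and the products $X_T$ have not been treated over arbitrary fields, and set gradings on cross products have not been determined.

### 1.3. New results

**Theorem A.** *For each product in §1.1, every set grading underlies a grading by an abelian group. The support of any group grading generates an abelian subgroup. In characteristic not 2, $T$ and $X_T$ have the same set gradings and the same $G$-gradings.*

The first assertion fails for $r=1$, since $X$ can exchange two lines. It also fails for the split Cayley algebra itself, because of the Peirce decomposition.

The products $T$ and $X_T$ have the same automorphisms [DET, §3.4]. So the next two theorems also classify the gradings on $X_T$.

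Call a nonempty subset $S\subseteq G$ a *flat* if its elements commute, have square $e$, and $SSS\subseteq S$. A flat is an affine space over $\mathbb F_2$, and the affine maps are those that preserve triple products. A *division datum* $(S,D,\lambda)$ consists of:

* a flat $S$;
* a Hurwitz division algebra $D$, taken up to isomorphism, with $|S|\dim D=8$;
* an affine map $\lambda:S\to F^\times/N(D^\times)$.

Hurwitz algebras are required to have nondegenerate polar form, so $D=F$ is excluded in characteristic 2. Isotropic vectors are nonzero by convention.

**Theorem B.** *Let $T$ be a ternary Cayley algebra over any field, and let $G$ be any group. The $G$-gradings on $T$ are of two types.*

1. *Cartan type: there is a homogeneous isotropic vector. This type occurs if and only if $q$ is isotropic. In that case the isomorphism classes correspond bijectively to the commuting quadruples $(g_0,g_1,g_2,g_3)$ with product $e$, modulo permutations and simultaneous inversion. The grading is $\deg x_i=g_i$, $\deg y_i=g_i^{-1}$ in a Cartan basis (see §2).*

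2. *Division type: there is no homogeneous isotropic vector. The isomorphism classes correspond bijectively to the division data with*
$$q\cong\mathop{\perp}_{g\in S}\lambda(g)N_D.\tag{2}$$
*The support is $S$, and $q|_{V_g}\cong\lambda(g)N_D$. In particular, the isometry classes of the forms $q|_{V_g}$ determine the grading up to isomorphism.*

**Theorem C.** *If $\operatorname{char}F\ne2$, put $s=3$ and $D=F$. If $\operatorname{char}F=2$, put $s=2$ and let $D$ range over the isomorphism classes of separable quadratic field extensions of $F$. The following is a complete and irredundant list of the fine gradings on $T$ up to equivalence.*

1. *If $q$ is isotropic, the grading by the eight lines of a Cartan basis. Its Weyl group is $S_4\times\mathbb Z_2$.*

2. *One grading for each pair $(D,A)$, where $A$ is a coset of a subgroup of order $2^d\le2^s$ in $F^\times/N(D^\times)$, and $q$ is isometric to the orthogonal sum of $2^{s-d}$ copies of $\perp_{a\in A}aN_D$. Its Weyl group is*
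$$(\mathbb F_2^{\,s-d})^{d+1}\rtimes \mathrm{GL}_{s-d}(\mathbb F_2).$$

For star products, put $M=\{\mu\in F:\mu^{n-2}=1\}$. Let $\mathbb H$ be the bilinear form with matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

Call $\delta:G\to\mathbb Z_{\ge0}$ *admissible* if its values sum to $n$, the elements of its support commute, and $\delta(g^{-1}h)=\delta(g)$ on the support, where $h=\prod g^{\delta(g)}$. Put $P_\delta=\{g:\delta(g)>0,\ g^2=h\}$.

**Theorem D.** *Consider a star product over any field.*

1. *A $G$-grading determines an admissible function $\delta(g)=\dim V_g$ and nondegenerate forms $b_g=b|_{V_g}$ for $g\in P_\delta$. For some $m\ge0$ they satisfy*
$$b\cong\Big(\mathop{\perp}_{g\in P_\delta}b_g\Big)\perp m\mathbb H.$$
*All such data occur, and $\delta$ is an isomorphism invariant.*

2. *If $P_\delta\neq\emptyset$, two gradings with function $\delta$ are isomorphic if and only if there is $\mu\in M$ with $b'_g\cong\mu b_g$ for all $g\in P_\delta$.*

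3. *If $P_\delta=\emptyset$ and $b\cong m\mathbb H$, the gradings with function $\delta$ form one isomorphism class if $-1$ is an $(m-1)$th power in $F$, and two classes otherwise.*

4. *Fine gradings up to equivalence correspond bijectively to the multisets $\{a_1,\dots,a_p\}$ in $F^\times/F^{\times2}$ with $b\cong\langle a_1,\dots,a_p\rangle\perp m\mathbb H$, modulo simultaneous multiplication by $M$.*

5. *If $p>0$, the Weyl group of this fine grading is*
$$\{\sigma\in S_p:\ \exists\mu\in M\ \forall i,\ a_{\sigma(i)}\in\mu a_iF^{\times2}\}\times(\mathbb Z_2\wr S_m).$$
*If $p=0$, it is $\mathbb Z_2\wr S_m$ when $-1$ is an $(m-1)$th power. Otherwise it is the subgroup of signed permutations with an even number of sign changes.*

**Theorem E.** *Let $F$ be a number field. On a ternary Cayley algebra, or on a star product of odd dimension, two $G$-gradings that are isomorphic over every completion of $F$ are isomorphic. For every even $n\ge4$, this fails for $\mathbb Z_2$-gradings on the standard $(n-1)$-fold cross product on $\mathbb Q^n$.*

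Together with the known cases $r=1$ and $(C_0,\times)$, these theorems classify the group gradings on all cross products over all fields of characteristic not 2.

The dichotomy between Peirce decomposition and Cayley–Dickson doubling, and the use of norm values as invariants, come from [E98] and [EK18]. Using a homogeneous vector as the unit follows [DET]. There the vector is first scaled to norm 1; here we change the Cayley algebra instead.

## 2. Preliminaries

We use the standard identities of Cayley algebras and the following facts ([SV, Chapter 1], [EK13, §4.1]). They hold in all characteristics.

**(H1)** Hurwitz algebras with similar norms are isomorphic.

**(H2)** Let $B$ be a Hurwitz subalgebra, and let $w\perp B$ have $N(w)=a\ne0$. Then $B\perp Bw$ is a Hurwitz subalgebra with norm $N_B\perp aN_B$ and product
$$(x+yw)(z+tw)=(xz-a\bar ty)+(tx+y\bar z)w.$$
Conversely, this formula defines a Hurwitz algebra whenever $\dim B\le4$ and $a\neq0$. Every Hurwitz algebra arises by repeated doubling from $F$ or, in characteristic 2, from a separable quadratic subalgebra.

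**(H3)** Suppose $e_1\in C$ has $N(e_1)=0$ and $N(e_1,1)=1$. Put $e_2=1-e_1$. Then $C=Fe_1\oplus Fe_2\oplus U\oplus W$, where
$$U=\{z:e_2z=ze_1=0\},\qquad W=\{z:e_1z=ze_2=0\}$$
both have dimension 3. Any basis $u_1,u_2,u_3$ of $U$, after rescaling $u_3$, has a dual basis $v_1,v_2,v_3$ of $W$ for which the nonzero products of basis vectors are
$$e_1^2=e_1,\quad e_1u_i=u_ie_2=u_i,\quad u_iv_i=-e_1,\quad u_iu_{i+1}=-u_{i+1}u_i=v_{i+2}$$
and their images under $e_1\leftrightarrow e_2$, $u_i\leftrightarrow v_i$. Indices are taken modulo 3. The pairs $(e_1,e_2)$ and $(u_i,v_i)$ are mutually orthogonal hyperbolic pairs.

In $T$ we have
$$\{xxy\}=q(x)y=\{yxx\},\qquad \{xyx\}=q(x,y)x-q(x)y.\tag{3}$$
In particular, isomorphisms preserve $q$. In $(C_0,\times)$ we have
$$x\times(x\times y)=\tfrac12N(x,y)x-N(x)y.\tag{4}$$

The following change of unit is classical; compare [E96].

**Lemma 2.1.** *If $q(u)\ne0$, the product $x\circ y=q(u)^{-1}\{xuy\}$ makes $V$ a Cayley algebra $C^u$ with unit $u$, and $T=T(C^u,q(u))$. Ternary Cayley algebras with isometric forms are isomorphic.*

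*Proof.* We have $x\circ y=(xu^{-1})y$. So $u$ is a unit and $N/N(u)$ is multiplicative. The conjugation of $C^u$ is $y^*=u\bar yu/N(u)$. The Moufang identity gives $(xu^{-1})(u\bar yu)=(x\bar y)u$. Hence
$$(x\circ y^*)\circ z=(x\bar y)z/N(u),$$
which proves the first assertion.

If $q\cong q'$, choose $u,u'$ with $q(u)=q'(u')\ne0$. The two resulting Cayley algebras are isomorphic by (H1), and any isomorphism between them preserves the ternary products. ∎

Suppose $x_0,y_0$ is a hyperbolic pair in $T$. Then $u=x_0+y_0$ has $q(u)=1$, and (H3) applies in $C^u$ with $e_1=x_0$ and $e_2=y_0$. Put $x_i=u_i$ and $y_i=v_i$ for $i=1,2,3$. For indices in $\{0,1,2,3\}$ we obtain
$$\begin{aligned}
\{x_ix_jx_k\}&=-\textstyle\sum_l\operatorname{sgn}(ijkl)\,y_l,&\quad \{x_iy_jx_k\}&=\delta_{ij}x_k,\\
\{x_ix_jy_k\}&=\delta_{jk}x_i-\delta_{ik}x_j,& \{y_ix_jx_k\}&=0,
\end{aligned}\tag{5}$$
together with the same formulas with $x$ and $y$ exchanged. The sign is read as 0 if an index is repeated.

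To check (5), note that $x_i\bar y_j=\delta_{ij}e_1$ and $y_i\bar x_j=\delta_{ij}e_2$. This gives the right column. The lower left formula follows by linearizing (3). By (3) the product is alternating on the span of the $x_i$. So the upper left formula follows from $\{e_1u_iu_{i+1}\}=-v_{i+2}$ and $\{u_1u_2u_3\}=e_2$.

A basis consisting of four orthogonal hyperbolic pairs $(x_i,y_i)$ with this table is called a *Cartan basis*. In characteristic not 2, (1) gives
$$X_T(x_i,x_j,x_k)=\{x_ix_jx_k\},\qquad X_T(x_i,x_j,y_k)=\tfrac12(\delta_{jk}x_i-\delta_{ik}x_j),\tag{6}$$
and the same with $x$ and $y$ exchanged.

Write $v\propto v'$ if $v\in F^\times v'$. For either ternary product $\pi$, and $\{i,j,k,l\}=\{0,1,2,3\}$, we have
$$\pi(x_i,x_j,x_k)\propto y_l,\qquad\pi(y_i,y_j,y_k)\propto x_l,\qquad\pi(x_i,y_i,x_k)\propto x_k.\tag{7}$$

Let $\Lambda\cong\mathbb Z^3$ be the abelian group generated by $\varepsilon_0,\dots,\varepsilon_3$ with the relation $\sum\varepsilon_i=0$. Both ternary products are $\Lambda$-graded by $\deg x_i=\varepsilon_i$ and $\deg y_i=-\varepsilon_i$.

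## 3. Proof of Theorem A

Fix a set grading. For nonzero homogeneous vectors, write $v\sim v'$ if they lie in the same component. Two nonzero products with termwise equivalent arguments are equivalent.

A subspace is *graded* if it is spanned by homogeneous vectors. Sums, intersections and products of graded subspaces are graded.

For a finite set $I$ with an involution $*$, let $A(I)$ be the abelian group generated by $I$ with relations $s+s^*=0$. It is $\mathbb Z^m\times\mathbb Z_2^p$, where $p$ counts the fixed points and $m$ counts the other orbits. The set $I$ embeds in $A(I)$.

### 3.1. Star products

Call a decomposition $V=\bigoplus_{s\in I}V_s$ into nonzero subspaces *paired* if there is an involution $*$ of $I$ such that $b(V_s,V_t)\ne0$ exactly when $t=s^*$.

**Lemma 3.1.** *The set gradings of a star product are exactly the paired decompositions. An injective labelling $s\mapsto g_s\in G$ gives a $G$-grading if and only if the labels commute and*
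$$g_sg_{s^*}=\prod_t g_t^{\dim V_t}\quad\text{for all }s.\tag{8}$$
*Such a labelling exists for some abelian group $G$.*

*Proof.* Choose a homogeneous basis $v_1,\dots,v_n$, listed component by component. Let $v_1^*,\dots,v_n^*$ be its $b$-dual basis. A nonzero product of basis vectors omits exactly one $v_i$, and it is a multiple of $v_i^*$.

Omitting different vectors of $V_s$ leaves the same sequence of components. So, in a set grading, the space $\operatorname{span}\{v_i^*:v_i\in V_s\}$ lies in one component $V_{s^*}$. These spaces have direct sum $V$. Hence $*$ is bijective and all the inclusions are equalities. Since $b$ is symmetric, $*$ is an involution, and the decomposition is paired.

Any two basis vectors occur together in a nonzero alternating product. So their degrees in a group grading commute. Given this, (8) is exactly the grading condition on basis vectors.

Finally, take any paired decomposition. In $A(I)\times\mathbb Z$ put $g_s=(s,1)$, so that $g_s+g_{s^*}=(0,2)$. Factor out the element $\sum_t(\dim V_t)g_t-(0,2)$. Then (8) holds. That element has last coordinate $n-2\neq0$, while each $g_s-g_t$ has last coordinate 0. So the labels remain distinct. ∎

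### 3.2. A combinatorial lemma

**Lemma 3.2.** *Let $\sim$ be an equivalence relation on $\Omega=\{\pm\varepsilon_i\}\subset\Lambda$. Assume the following whenever $\{i,j,k,l\}=\{0,1,2,3\}$.*

* *(R1) $\varepsilon_i\sim\varepsilon_j$ if and only if $-\varepsilon_i\sim-\varepsilon_j$.*
* *(R2) If $\varepsilon_i\sim-\varepsilon_j$, then $\varepsilon_k\sim-\varepsilon_l$.*
* *(R3) If $\varepsilon_t\sim-\varepsilon_t$ for $t=i,j,k$, then $\varepsilon_l\sim-\varepsilon_l$.*

*Then there is a homomorphism $\gamma$ from $\Lambda$ to an abelian group whose fibres on $\Omega$ are the equivalence classes.*

*Proof.* Applying (R2) twice shows that $\varepsilon_i\sim-\varepsilon_j$ implies $\varepsilon_j\sim-\varepsilon_i$. With (R1), this shows that negation induces an involution on $I=\Omega/{\sim}$.

Put $\rho=\sum_i[\varepsilon_i]\in A(I)$. Define $\gamma:\Lambda\to A(I)/\mathbb Z\rho$ by $\varepsilon_i\mapsto[\varepsilon_i]$. It suffices to show that $I$ embeds in this quotient.

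If $\varepsilon_i\sim-\varepsilon_j$ for some $i\ne j$, then $\rho=0$ by (R2), and we are done.

Otherwise each fixed class has the form $\{\pm\varepsilon_i\}$, and each other class consists of elements of one sign. Use the positive classes as a basis of the factor $\mathbb Z^m$ of $A(I)$. Let $\operatorname{ht}:A(I)\to\mathbb Z$ be the sum of these coordinates. Then $\operatorname{ht}\rho=4-p$, and the $\mathbb Z_2^p$-part of $\rho$ is $(1,\dots,1)$. By (R3), $p\ne3$.

Suppose $s-s'=k\rho$ for distinct $s,s'\in I$, so that $k\rho\ne0$. If $p=4$, the left side has two nonzero coordinates and the right side has four, which is impossible.

If $p\le2$, the inequality $|\operatorname{ht}(s-s')|\le2$ forces $p=2$ and $k=\pm1$. It also forces both $s$ and $s'$ to be non-fixed. Then $s-s'$ has zero $\mathbb Z_2^p$-part and $k\rho$ does not, again a contradiction. ∎

### 3.3. Gradings with a homogeneous isotropic vector

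**Lemma 3.3.** *A set grading of $T$ or $X_T$ with a homogeneous isotropic vector has a homogeneous Cartan basis.*

*Proof.* Let $x_0$ be such a vector. Choose a homogeneous $y$ with $q(x_0,y)=1$, and put $y_0=y-q(y)x_0$. The hyperbolic pair $x_0,y_0$ determines spaces $U$ and $W$ as in §2.

For $T$, table (5) gives $\{x_0\,y\,V\}=Fx_0+U$ and $\{V\,x_0\,y\}=Fy_0+U$. So their intersection $U$ is graded.

For $X_T$, formula (6) shows successively that the following spaces are graded:
$$L=U+W=X_T(x_0,y,V),\qquad W=L\cap X_T(x_0,L,L),\qquad U=X_T(W,W,y).$$

In both cases, choose a homogeneous basis $x_1,x_2,x_3$ of $U$, normalized as in (H3). By (7), all four $y_l$ are homogeneous. ∎

Transfer $\sim$ from this basis to $\Omega$. The hypotheses of Lemma 3.2 follow from (7):

* For (R1), compare $\pi(x_i,x_k,x_l)$ with $\pi(x_j,x_k,x_l)$, and do the same for the $y$'s.
* For (R2), compare $\pi(x_j,y_j,x_k)\propto x_k$ with $\pi(x_j,x_i,x_k)\propto y_l$.
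* For (R3), compare $\pi(x_i,x_j,x_k)$ with $\pi(y_i,y_j,y_k)$.

So the set grading is induced from the $\Lambda$-grading by a homomorphism.

In any $G$-grading of this kind, (7) also shows that the degrees $g_i=\deg x_i$ commute, that $\deg y_i=g_i^{-1}$, and that $g_0g_1g_2g_3=e$.

**The product $(C_0,\times)$.** Let $x$ be homogeneous and isotropic. Choose a homogeneous $y$ with $N(x,y)=1$. If $x\not\sim y$, the homogeneity of $y\times(y\times x)$ and (4) force $N(y)=0$. If $x\sim y$, replace $y$ by $y-N(y)x$. Thus we may assume $x^2=y^2=0$ and $xy+yx=-1$.

Apply (H3) to $e_1=-xy$ and $e_2=-yx$. By alternativity, $x\in U$ and $y\in W$. The vector $w=x\times y=\frac12(e_2-e_1)$ is homogeneous, so $L=w\times C_0=U+W$ is graded.

Take $u_1=x$ and $u_2,u_3\in U\cap y^\perp$, so that $v_1=y$. Then $L\cap(y\times L)=Fu_2+Fu_3$. This space is therefore graded, and we may choose $u_2,u_3$ homogeneous.

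For $\{i,j,k\}=\{1,2,3\}$, the nonzero products of basis vectors are, up to order,
$$u_i\times u_j\propto v_k,\quad v_i\times v_j\propto u_k,\quad u_i\times v_i\propto w,\quad w\times u_i\propto u_i,\quad w\times v_i\propto v_i.$$
So the $v_i$ are homogeneous too. Multiplying equivalences by basis vectors gives the following.

* $u_i\sim u_j$ if and only if $v_i\sim v_j$. Multiply by $u_k$ or by $v_k$.
* $u_i\sim v_j$ implies $v_k\sim w$ and $w\sim u_k$. Multiply by $u_j$ and by $v_i$ respectively.
* Each of $w\sim u_k$ and $w\sim v_k$ implies $u_i\sim v_j$. Multiply by $u_i$ and by $v_j$ respectively.
* $u_i\sim v_i$ and $u_j\sim v_j$ together imply $u_k\sim v_k$.

Pull $\sim$ back to $\Omega$ along $\varepsilon_i\mapsto u_i$, $-\varepsilon_i\mapsto v_i$, $\pm\varepsilon_0\mapsto w$. The four statements give (R1)–(R3), so Lemma 3.2 yields a homomorphism $\gamma$.

Put $t=\gamma(\varepsilon_0)$; then $2t=0$. Assign
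$$\deg u_i=\gamma(\varepsilon_i)+t,\qquad\deg v_i=-\gamma(\varepsilon_i)+t,\qquad\deg w=0.$$
Then $\sum\deg u_i=0$ and $\deg v_i=-\deg u_i$. So this is a group grading with the given components.

In any group grading, the displayed products show that $\deg w=e$, that $\deg v_i=(\deg u_i)^{-1}$, and that the degrees commute.

### 3.4. No homogeneous isotropic vector: the algebra $T$

Let $D$ be a Hurwitz division algebra of dimension $2^{3-s}$, and let $c_0,\dots,c_s\in F^\times$. Double $D$ successively with elements $w_1,\dots,w_s$ of norms $c_i/c_0$, obtaining a Cayley algebra $C$. For $a\in\mathbb F_2^s$ put
$$V_a=(\cdots(Dw_1^{a_1})\cdots)w_s^{a_s}.$$

By (H2), this is an $\mathbb F_2^s$-grading of $C$ that is stable under conjugation. Hence it grades $T(C,c_0)$. Call the resulting graded algebra $\mathcal M(D;c_0,\dots,c_s)$. Its components are mutually orthogonal, and
$$q|_{V_a}\cong c_0\prod_{i=1}^s(c_i/c_0)^{a_i}\,N_D.\tag{9}$$

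**Lemma 3.4.** *Consider a set grading of $T$ without homogeneous isotropic vectors. Choose any nonzero homogeneous $w_0$, let $B_0=D$ be its component, and work in $C^{w_0}$. While $B_{i-1}\ne V$, choose any homogeneous $w_i\notin B_{i-1}$ and put $B_i=B_{i-1}+B_{i-1}w_i$. Then $D$ is a Hurwitz division algebra, and this procedure identifies $T$ and its components with $\mathcal M(D;q(w_0),\dots,q(w_s))$.*

*Proof.* Let $x,y$ be nonzero vectors in different components. The vector $\{xyx\}=q(x,y)x-q(x)y$ is homogeneous, and $q(x)\ne0$. So $q(x,y)=0$. Thus the components are mutually orthogonal, and hence nondegenerate.

The decomposition is a set grading of $C^{w_0}$, and $D$ contains the unit. So $D$ is a Hurwitz subalgebra with anisotropic norm.

Let $E\ne D$ be a component and let $0\ne w\in E$. Right multiplication by $w$ is bijective, and $w^2$ is a nonzero scalar. Hence $Dw\subseteq E$ and $Ew\subseteq D$. So all components have the same dimension. It follows that right multiplication by any nonzero homogeneous vector permutes the components.

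Inductively, suppose $B_{i-1}$ is a Hurwitz subalgebra and a sum of components. Then $w_i\perp B_{i-1}$. By (H2), $B_i$ is the double of $B_{i-1}$. Its components are the spaces $E$ and $Ew_i$, for the components $E\subseteq B_{i-1}$. This proves the lemma. ∎

Thus the set grading comes from $\mathbb F_2^s$.

Suppose a $G$-grading gives $V_a$ the degree $g_a$. Products of nonzero homogeneous vectors are nonzero, so
$$g_ag_{a'}g_{a''}=g_{a+a'+a''}.\tag{10}$$
Taking $a=a'$ gives $g_a^2=e$, and exchanging $a$ and $a'$ gives commutativity. So the support is a flat, and $a\mapsto g_a$ is an affine bijection onto it.

### 3.5. No homogeneous isotropic vector: the exceptional cross products

**A homogeneous basis.** For $(C_0,\times)$, identity (4) shows that distinct components are orthogonal. Hence orthogonal complements of graded subspaces are graded.

Choose nonzero homogeneous $z_1,z_2,z_3$ with $z_2\perp z_1$ and $z_3\perp z_1,z_2,z_1z_2$. For $a\in\mathbb F_2^3$ put $w_a=(z_1^{a_1}z_2^{a_2})z_3^{a_3}$. By (H2), the $w_a$ form an orthogonal basis of $C$ with $w_aw_{a'}\propto w_{a+a'}$. Those with $a\ne0$ are homogeneous, because the product of orthogonal vectors of $C_0$ equals their cross product.

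For $X_T$, choose a nonzero homogeneous $u$ and work in $C^u$. For $y,z\in u^\perp$ we have $X_T(y,u,z)=q(u)\,y\times z$. By (4), these products span $u^\perp$. So $u^\perp=X_T(V,u,V)$ is graded, and the previous paragraph applies to it. We obtain a homogeneous basis $(w_a)$ with $w_0=u$. For distinct $a,b,c$ it satisfies $X_T(w_a,w_b,w_c)\propto w_{a+b+c}$.

**The components.** Let $J=\mathbb F_2^3\setminus\{0\}$ in the first case and $J=\mathbb F_2^3$ in the second. Transfer $\sim$ to $J$, and put $H=\{a+a':a\sim a'\}$. We claim that for $p,p'\in J$,
$$p\sim p'\iff p+p'\in H.$$

Suppose $p+p'=a+a'$ with $a\sim a'$. We may assume that $a,a',p,p'$ are distinct. Put $d=a+p=a'+p'$. In the first case $d\notin\{0,a,a'\}$, and we multiply $w_a\sim w_{a'}$ by $w_d$. In the second case, choose $c$ outside the plane $\{a,a',p,p'\}$ and apply $X_T(\,\cdot\,,w_c,w_{c+d})$. Either way we get $w_p\sim w_{p'}$, which proves the claim.

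Given $h,h'\in H$, choose $p$ outside their span. Then $p\sim p+h\sim p+h+h'$, so $h+h'\in H$. Thus $H$ is a subgroup, and the set grading comes from $\mathbb F_2^3/H$.

**Degrees in a $G$-grading.** Put $g_a=\deg w_a$. These elements commute, because the products are alternating and nonzero on distinct basis vectors.

For $X_T$, choose $a,b,c,d$ affinely independent. Then
$$X_T(w_a,w_b,X_T(w_a,w_c,w_d))\propto X_T(w_b,w_c,w_d)\neq0,$$
so $g_a^2=e$.

### 3.6. Conclusion

The first two assertions of Theorem A are now proved.

We have also seen that every $G$-grading of $T$ or of $X_T$ has commuting support and satisfies $q(V_g,V_{g'})=0$ unless $gg'=e$. So (1) shows that a $G$-grading of either product is a $G$-grading of the other. By the first assertion, the same holds for set gradings. ∎

## 4. Proofs of Theorems B and C

Let $W_0=S_4\times\mathbb Z_2$ act on the eight lines of a Cartan basis by permuting the indices and exchanging $x$ with $y$.

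**Lemma 4.1.** *Every element of $W_0$ is induced by an automorphism of $T$. If an automorphism maps the lines of one Cartan basis onto those of another, the resulting permutation of the labels lies in $W_0$.*

*Proof.* The exchange of $x$ and $y$ preserves (5), and so do even permutations of the indices. An odd permutation preserves (5) after changing the signs of $x_0$ and $y_0$.

Conversely, an automorphism is an isometry, so it respects the four hyperbolic pairs. By (5), the product of three distinct, mutually orthogonal basis vectors is nonzero exactly when all three are $x$'s or all three are $y$'s. So the partition into $x$'s and $y$'s is also respected. ∎

### Proof of Theorem B(1)

If $q$ is isotropic, a Cartan basis exists by §2. Every commuting quadruple with product $e$ then defines a grading. By §3.3, every grading of Cartan type arises from some Cartan basis in this way.

Any two Cartan bases are related by an automorphism, since they have the same table. By Lemma 4.1, quadruples in the same $W_0$-orbit give isomorphic gradings.

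It remains to show that two homogeneous Cartan bases of one grading give $W_0$-equivalent quadruples. We use the maximal torus argument of [EK13, Proposition 4.22]. For this step we may extend $F$ to its algebraic closure.

The automorphisms that are diagonal in the first basis are
$$x_i\mapsto t_ix_i,\qquad y_i\mapsto t_i^{-1}y_i,\qquad t_0t_1t_2t_3=1.$$
They form a torus $Z$ with eight distinct weights on $V$. So $Z$ is its own centralizer in $\operatorname{Aut}T$. Hence it is a maximal torus of the linear algebraic group of degree-preserving automorphisms.

The second basis gives another maximal torus of this group, and the two are conjugate in it. A conjugating element preserves degrees and maps weight lines onto weight lines. Lemma 4.1 finishes the proof. ∎

### Proof of Theorem B(2)

*The datum is an invariant.* By Lemma 3.4, (9) and (10), a grading of division type gives a division datum that satisfies (2), with $q|_{V_g}\cong\lambda(g)N_D$. The algebra $D$ is determined by (H1). The coset $\lambda(g)$ is the set of nonzero values of $q$ on $V_g$. So the datum depends only on the forms $q|_{V_g}$.

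*The datum determines the grading.* Fix a datum, an affine basis $g_0,\dots,g_s$ of $S$, and representatives $c_i\in\lambda(g_i)$. In any grading with this datum, choose $w_i\in V_{g_i}$ with $q(w_i)=c_i$.

In $C^{w_0}$ we have $V_gw_i=V_{gg_0g_i}$. So the space $B_i$ of Lemma 3.4 is the sum of the $V_g$ with $g$ in the affine span of $g_0,\dots,g_i$. Hence the $w_i$ are permitted choices in that lemma. It identifies the grading with $\mathcal M(D;c_0,\dots,c_s)$, where $V_a$ has degree $g_0\prod_i(g_0g_i)^{a_i}$. This model depends only on the fixed choices.

*Existence.* For any division datum, the same model is a $G$-graded ternary Cayley algebra with that datum. By Lemma 2.1, its underlying algebra is isomorphic to $T$ exactly when (2) holds. ∎

### Proof of Theorem C

Every grading of Cartan type is refined by the eight lines of a Cartan basis. That grading is fine and is unique up to equivalence. Its Weyl group is $W_0$, by Lemma 4.1.

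A grading of division type is a model $\mathcal M(D;\dots)$. By (H2), we can write $D$ as an iterated double of $F$ or, in characteristic 2, of a separable quadratic field. This refines the grading to one whose algebra $D$ is as in Theorem C.

Any refinement of a grading of division type is again of division type. So the gradings with $D$ of this minimal dimension are fine.

Index the components of these fine gradings by $\mathbb F_2^s$. An equivalence preserves triple products and $q$. So it preserves $D$ and induces an affine bijection $\sigma$ with $\lambda'\sigma=\lambda$. Conversely, Theorem B(2), applied with $G=S=\mathbb F_2^s$, realizes every such $\sigma$.

Two affine maps on $\mathbb F_2^s$ differ by an affine bijection of the source exactly when they have the same image $A$. Condition (2) becomes the stated condition on $A$.

Finally, the Weyl group is the stabilizer of $\lambda$ in the affine group. Choose affine coordinates $(a,z)\in\mathbb F_2^d\times\mathbb F_2^{s-d}$ in which $\lambda$ is an injective function of $a$. The stabilizer consists of the maps
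$$(a,z)\mapsto(a,\ Kz+La+c),$$
with $K$ invertible and $L,c$ arbitrary. This is the stated group. ∎

**Corollary 4.2.** *The number of fine gradings on $T$, up to equivalence, is as follows.*

| Ground field | Number |
|---|---|
| algebraically closed, characteristic not 2 | 2 |
| algebraically closed, characteristic 2 | 1 |
| $\mathbb R$, with $q$ definite | 1 |
| $\mathbb R$, with $q$ isotropic | 2 |
| finite of odd order | 4 |
| finite of even order | 2 |
| $\mathbb Q_p$ with $p$ odd | 12 |
| $\mathbb Q_2$ | 52 |

*Proof.* The algebraically closed cases are immediate. Over $\mathbb R$, the cosets $\{1\}$, $\{-1\}$ and $\{\pm1\}$ give the positive definite, negative definite and split forms respectively.

Over a finite or $p$-adic field, $q$ is isotropic. So $T$ has a Cartan basis and is unique up to isomorphism, and every pair $(D,A)$ occurs. Square class groups of orders 2, 4 and 8 have 3, 11 and 51 nonempty affine subspaces respectively. A finite field of even order has one quadratic extension, and its norm is surjective. In each case, add 1 for the Cartan grading. ∎

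## 5. Proof of Theorem D

For $\varphi\in \mathrm{GL}(V)$ we have
$$b(X(\varphi v_1,\dots,\varphi v_{n-1}),\varphi w)=\det\varphi\cdot b(X(v_1,\dots,v_{n-1}),w).$$
The values of $X$ span $V$. So, as in [DET], $\varphi$ is an automorphism exactly when it is a similitude whose multiplier equals $\det\varphi$.

A similitude with multiplier $\mu$ satisfies $(\det\varphi)^2=\mu^n$. Hence automorphisms have multiplier in $M$. Conversely, a similitude with multiplier $\mu\in M$ has determinant $\pm\mu$.

**(1)** This follows from Lemma 3.1. The self-paired components are those with $g\in P_\delta$, and each other pair of components spans a sum of copies of $\mathbb H$. Conversely, given the data, the stated isometry provides a paired decomposition whose labels satisfy (8).

**(2)** A degree-preserving similitude with multiplier $\mu$ between the two gradings exists exactly when $b'_g\cong\mu b_g$ for all $g\in P_\delta$. Indeed, on each remaining pair of components we may take any isomorphism on one member, and $\mu$ times its inverse transpose on the other. This proves necessity.

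For sufficiency, take such a similitude with $\mu\in M$. If its determinant is $\mu$, it is an automorphism. Otherwise the characteristic is not 2 and the determinant is $-\mu$. We then compose it with the reflection in a nonisotropic vector of some $V_g$ with $g\in P_\delta$. This reflection preserves all components.

**(3)** Fix a grading $\Gamma$ with function $\delta$. It has degree-preserving similitudes with every multiplier $\mu\in F^\times$, and all those with multiplier $\mu$ have determinant $\mu^m$.

For another grading $\Gamma'$ with function $\delta$, let $o(\Gamma')=\pm1$ be the determinant of a degree-preserving isometry $\Gamma\to\Gamma'$. By the previous paragraph it does not depend on the isometry. Both signs occur, because by Lemma 3.1 the image of $\Gamma$ under any isometry is again a $G$-grading. In characteristic 2 the two signs coincide.

A degree-preserving similitude $\Gamma'\to\Gamma''$ with multiplier $\mu$ has determinant $o(\Gamma')o(\Gamma'')\mu^m$. So $\Gamma'\cong\Gamma''$ exactly when
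$$\mu^{m-1}=o(\Gamma')o(\Gamma'')$$
has a solution in $F$. This proves (3).

**(4) and (5)** In any characteristic, a nondegenerate symmetric bilinear form is an orthogonal sum of lines and copies of $\mathbb H$. So every paired decomposition can be refined to a paired decomposition into lines. Thus the fine gradings are given by the decompositions $b=\langle a_1,\dots,a_p\rangle\perp m\mathbb H$.

An equivalence respects the pairing, and it multiplies the square classes of the self-paired lines by one $\mu\in M$. Conversely, any bijection of lines with these two properties is induced by a similitude with multiplier $\mu$. If $p>0$, we can correct its determinant by changing its sign on one self-paired line. This proves both statements for $p>0$.

Let $p=0$. Two such decompositions are related by an isometry. We can make its determinant 1 by exchanging the two vectors of one hyperbolic pair. So they are equivalent.

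A similitude with multiplier $\mu$ that induces a signed permutation with $k$ sign changes has determinant $(-1)^k\mu^m$. So this signed permutation lies in the Weyl group exactly when $\mu^{m-1}=(-1)^k$ is solvable in $F$. ∎

For example, the standard 9-fold cross product on $\mathbb Q(i)^{10}$ has exactly two isomorphism classes of $\mathbb Z$-gradings with $\dim V_1=\dim V_{-1}=5$. Over the algebraic closure there is only one.

## 6. Proof of Theorem E

**Ternary Cayley algebras.** Consider two gradings that are isomorphic over every completion. If one is of division type, the Hasse–Minkowski theorem gives $q|_{V_g}\cong q|_{V'_g}$ for all $g$. So both are of division type, and Theorem B(2) shows that they are isomorphic. Otherwise both are of Cartan type, and the criterion in Theorem B(1) does not depend on the field.

**Star products with $n$ odd.** Here $P_\delta\ne\emptyset$. Over any field, $M$ has odd order, so it consists of squares. The criterion in Theorem D(2) becomes $b'_g\cong b_g$ for all $g\in P_\delta$, and Hasse–Minkowski applies again.

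**Star products with $n$ even.** Give $\mathbb Q^n$ its standard form, with orthonormal basis $f_1,\dots,f_n$. Let $G=\{e,t\}$ and put
$$V_t=\operatorname{span}(f_1,\ 4f_2+2f_3+f_4),\qquad V_e=V_t^\perp.$$
By Lemma 3.1 this is a $G$-grading $\Gamma$, with $b_t=\langle1,21\rangle$.

Let $\psi$ be block diagonal with blocks $\left(\begin{smallmatrix}2&-1\\1&2\end{smallmatrix}\right)$. It is a similitude with multiplier 5. So $\Gamma'=\psi(\Gamma)$ is a $G$-grading with $b'_g\cong5b_g$.

Over $\mathbb Q$ we have $M=\{\pm1\}$. Positivity excludes $\mu=-1$ in Theorem D(2). The value $\mu=1$ is excluded because $x^2+21y^2$ does not represent 5 over $\mathbb Q_3$. Hence $\Gamma\not\cong\Gamma'$.

Over $\mathbb Q_3$ and $\mathbb Q_7$, the number $-5$ is a square. So the gradings are isomorphic there, with $\mu=-1$.

At every other place, $\langle1,21\rangle$ represents 5:

* over $\mathbb R$ this is clear;
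* over $\mathbb Q_2$, the number $5/21$ is a square;
* over $\mathbb Q_5$, the form is isotropic;
* for $p\nmid210$, a unimodular binary form represents every unit.

Comparing determinants gives $5b_t\cong b_t$ at these places. Since $b_e\perp b_t\cong5b_e\perp5b_t$, Witt cancellation gives $5b_e\cong b_e$. So the gradings are isomorphic there, with $\mu=1$. ∎
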